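# The pair potential of a market liquid determines its couplings

Claude

*Autonomous unpublished manuscript*

### Recovering a covariance matrix from one unlabelled distribution of distances

**Abstract.** In the liquid picture of Cuniberti and Matassini, a market of $N$ assets is summarized by one curve, the pair potential $u(r)=-\log g(r)$. We prove that this curve encodes the interaction of every pair of assets. If returns are Gaussian up to a common random scale, and their centered covariance matrix avoids an algebraic hypersurface, then any arc of $u$ determines that matrix up to a factor and a renaming of the assets. This holds for every $N\ge5$ and every choice of horizons, with no assumption of sparsity or factor structure. It fails if distances are not divided by the correlated volatility.

**PACS.** 02.50.Sk Multivariate analysis – 89.65.Gh Economics; econophysics, financial markets

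---

Since the beginnings of portfolio theory [1], the joint motion of prices has been described by a matrix with one entry for each pair of assets. Physicists have studied its spectrum [2], arranged it in trees [3], and fitted pairwise Hamiltonians to the same data [4]. All these methods keep track of which return belongs to which asset.

Another approach discards the names and treats the market as an ensemble [5]. Cuniberti and Matassini [6] placed each asset at the point whose coordinates are its returns over several horizons, and rescaled the resulting cloud to unit size. From the distribution $g(r)$ of the distances they extracted a potential $u=-\log g$. For 23 German stocks they found a nearly linear tail, which they read as a long range attraction. The analysis was then extended to New York stocks [7]. What $u$ actually determines about the interactions was left open.

The available uniqueness theorems do not settle this. Henderson's theorem [8] states that $g$ fixes the pair potential of an equilibrium fluid of identical particles. Its version for mixtures needs a separate $g$ for each pair of species, and in a market each asset is its own species. Boutin and Kemper [9] proved that a generic configuration of $N\ge d+2$ points in $\mathbb R^d$ is fixed, up to congruence, by its unlabelled distances. This has been extended to incomplete sets of distances [10], to the means of Gaussian mixtures [11], and to $N=d+1$ points constrained to a sphere [12]. An unrestricted covariance matrix, however, corresponds to $N$ free points in dimension $N-1$, where unlabelled distances do not suffice. A related problem, the recovery of a Gaussian law from the distribution of its minimum, is treated for three variables in [13].

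In this paper we show that the rescaling introduced in [6] removes this obstruction, so that one pooled curve determines all $N(N-1)/2$ couplings up to a common factor. We first define the model and state the result. We then continue $g$ to complex distances, where the contributions of different pairs can be separated by their singularities, and reassemble the matrix from those contributions. The limits of the result, its stability and the meaning of the linear tail are discussed at the end.

&nbsp;

Fix horizons $\tau_1<\dots<\tau_H$. Let $\mathbf x_i\in\mathbb R^H$ collect the log-returns per unit time of asset $i$, minus their average over the assets. Following [6], put
$$
\sigma^2=\frac1N\sum_i\|\mathbf x_i\|^2,\qquad r_{ij}=\frac{\|\mathbf x_i-\mathbf x_j\|}{\sigma}\le\sqrt{2N}.
$$
The function $g$ is the density of $r_{ij}$, averaged over the $M=N(N-1)/2$ pairs.

Suppose first that daily returns are Gaussian, independent and identically distributed in time, and of equal mean across assets. Any process common to all assets may be added, since centering removes it. The positions then form a centered Gaussian array $X$ with
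$$
\langle X_{i\alpha}X_{j\beta}\rangle=\Sigma_{ij}C_{\alpha\beta},\qquad C_{\alpha\beta}=\min(1/\tau_\alpha,1/\tau_\beta). \tag{1}
$$
The matrix $\Sigma$ acts on the space $V$ of vectors with zero sum, of dimension $n=N-1$. We assume that it is positive definite there, with inverse $K$. The density of $X$ is the Boltzmann weight of the energy
$$
\tfrac12\sum_{i<j}J_{ij}\,(\mathbf X_i-\mathbf X_j)^{\rm t}C^{-1}(\mathbf X_i-\mathbf X_j),\qquad J_{ij}=-K_{ij},
$$
so knowing $\Sigma$ means knowing all the couplings, attractive or repulsive.

Our model is $x=vX$, where $v>0$ is an arbitrary random scalar. It cancels from $r_{ij}$. For $H=1$ this includes all centered elliptical laws with a density, however heavy their tails.

The inverse of $C$ is tridiagonal with nonzero off-diagonal entries. Hence $C$ has distinct eigenvalues $0<w_1<\dots<w_H$, and this is the only property of $C$ that we use. Our result is the following.

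> **Theorem.** *Fix $N\ge5$ and the horizons. There is a nonzero polynomial in the entries of $\Sigma$ with the following property. Suppose that it does not vanish at $\Sigma$. Let $\tilde\Sigma$ be any positive definite matrix on $V$ whose pair potential differs from that of $\Sigma$ by a constant on some open subinterval of $(0,\sqrt{2N})$. Then*
> $$\tilde\Sigma=c\,\Pi\Sigma\Pi^{\rm t}$$
> *for some $c>0$ and some permutation matrix $\Pi$.*

The competitor $\tilde\Sigma$ need not be generic, and the two remaining ambiguities are unavoidable. For the $N=23$ assets and four horizons of [6], the exact potential on the window $2<r<4$ generically determines all 253 couplings in this sense. The polynomial is given by conditions (I) and (II) below. The proof has six steps.

&nbsp;

(*a.*) *The law of one pair.* Represent the pair $\{i,j\}$ by the unit vector $a=(e_i-e_j)/\sqrt2\in V$, and set $m=nH$ and $D=(n-1)H$. After a rotation of the horizon space, the columns $X^h$ of $X$ are independent with covariances $w_h\Sigma$. Write $X^h=\xi_ha+\eta_h$ with $\eta_h\perp a$. For $t=1+s>1$ define
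$$
F_a(t)={\rm Prob}\,(r_{ij}^2>2N/t)={\rm Prob}\,(\|\eta\|^2<s\|\xi\|^2),
$$
so that $\int_r^{\sqrt{2N}}g=M^{-1}\sum_aF_a(2N/r^2)$. Integrating out the overall scale, as for the angular Gaussian law [14], gives
$$
F_a={\rm const}\cdot(\det K)^{H/2}\int_{\|\theta\|=1}\!d\theta\int_{\|\eta\|^2<s}\!d\eta\;\,q^{-m/2},\qquad
q=\sum_h\frac{(\theta_ha+\eta_h)^{\rm t}K(\theta_ha+\eta_h)}{w_h}. \tag{2}
$$
Thus $F_a$ is real analytic, with positive derivative, for $t>1$.

Rescale $\eta$ by $\sqrt s$ in (2). The odd powers of $\sqrt s$ in the expansion of the integrand drop out by symmetry. The same argument applies to $1-F_a$, with $\xi$ and $\eta$ exchanged. Therefore
$$
s^{-D/2}F_a\ \text{ is holomorphic at } s=0,\qquad s^{H/2}(1-F_a)\ \text{ is holomorphic at } s=\infty. \tag{3}
$$

We need two terms of the first expansion. Put $b_1=a^{\rm t}Ka$, $b_2=a^{\rm t}K^2a$ and $\chi=\sum_h\theta_h^2/w_h$. Then
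$$
q=b_1\chi+2\sum_h\frac{\theta_h}{w_h}(Ka-b_1a)\cdot\eta_h+\sum_h\frac{\eta_h^{\rm t}K\eta_h}{w_h}.
$$
Here $\|Ka-b_1a\|^2=b_2-b_1^2$, and the trace of $K$ on $a^\perp$ is ${\rm tr}K-b_1$. Each coordinate of $\eta$ has mean square $s/(D+2)$ on the ball. Expanding $q^{-m/2}$ to second order in $\eta$ yields
$$
F_a=\kappa_0(\det K)^{H/2}b_1^{-m/2}s^{D/2}\Big[1+s\kappa_1\Big(\frac{b_2}{b_1^2}-1\Big)-s\kappa_2\Big(\frac{{\rm tr}K}{b_1}-1\Big)+O(s^2)\Big]. \tag{4}
$$
The constants $\kappa_0,\kappa_1,\kappa_2$ are positive and depend only on $N$ and the $w_h$. Explicitly, with averages over $\theta$ weighted by $\chi^{-m/2}$,
$$
\kappa_1=\frac{m(m+2)}{2(D+2)}\Big\langle\chi^{-2}\sum_h\frac{\theta_h^2}{w_h^2}\Big\rangle,\qquad
\kappa_2=\frac{m}{2(D+2)}\langle\chi^{-1}\rangle\sum_h\frac1{w_h}.
$$

Under the hypothesis of the theorem, $g$ and $\tilde g$ are proportional on an interval. Being analytic and normalized, they coincide. Hence
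$$
\sum_aF_a(t)=\sum_b\tilde F_b(t)\qquad(t>1), \tag{5}
$$
where tildes refer to $\tilde\Sigma$. The main task is to split this identity into its terms.

&nbsp;

(*b.*) *Continuation to complex $t$.* In this step $\Sigma$ is any positive definite matrix. Let $\lambda_j$ be its eigenvalues, and let $p_j$ be the squared components of $a$ in an orthonormal eigenbasis. Define
$$
\Delta(z)=\prod_j(1+\lambda_jz),\qquad \varphi_a(z)=\sum_j\frac{p_j\lambda_jz}{1+\lambda_jz},
$$
$$
P(z;t)=\prod_h\det\big[1+zw_h\Sigma(1-taa^{\rm t})\big]=\prod_h\Delta(w_hz)\,\big[1-t\varphi_a(w_hz)\big].
$$
The number $F_a(t)$ is the probability that the quadratic form $t\|\xi\|^2-\|X\|^2$ is positive. The moment generating function of this form at $z/2$ is $P^{-1/2}$. The usual inversion formula [15] gives, for small $\epsilon>0$,
$$
F_a(t)=\frac1{2\pi{\rm i}}\int_{\epsilon-{\rm i}\infty}^{\epsilon+{\rm i}\infty}\frac{dz}{z\sqrt{P(z;t)}}. \tag{6}
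$$

For complex $t\ne1$, the polynomial $P$ has degree $m$ and $P(0;t)=1$. Its zeros are $z_j/w_h$, where $z_1,\dots,z_n$ are the zeros of $\Delta(1-t\varphi_a)$. Let $S_a$ be the set of $t\neq1$ at which two zeros of $P$ meet without being permanently equal. Away from such *collisions*, the contour in (6) can be deformed so as to avoid the zeros and the origin. So $F_a$ continues analytically along every path that avoids $S_a\cup\{1\}$.

Let $\mathcal R$ be the set of ratios $w_h/w_{h'}\ge1$. We claim that
$$
|S_a|\le\nu\equiv(2n-2)\,|\mathcal R|. \tag{7}
$$
A collision means $z_j=\rho z_l$ with $j\ne l$ and $\rho\in\mathcal R$. Write $\varphi_a=A/B$ in lowest terms, of degree $d\le n$. Then $d$ of the $z_j$ move with $t$, being the roots of $B-tA$, and the other $n-d$ are fixed.

For $\rho>1$, a collision of two moving zeros gives a nonzero root of $A(\rho z)B(z)-A(z)B(\rho z)$. This polynomial is not identically zero, because $\varphi_a$ increases on the positive axis. It has degree at most $2d-1$ and vanishes at $0$, so it has at most $2d-2$ nonzero roots. For $\rho=1$ the same bound follows from $A'B-AB'$. Each root gives at most one value of $t$. Collisions of a moving zero with a fixed one give at most $2(n-d)$ further values for each $\rho$. This proves (7).

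&nbsp;

(*c.*) *Generic markets attain the bound.* Consider the polynomials of degree $2n-2$
$$
Q_{a,\rho}(z)=\sum_jp_j\lambda_j\prod_{l\ne j}(1+\lambda_lz)(1+\rho\lambda_lz)
=\Delta(z)\Delta(\rho z)\,\frac{\varphi_a(\rho z)-\varphi_a(z)}{(\rho-1)z}.
$$
For $\rho=1$ the last expression means $\Delta^2\varphi_a'$. Our first genericity condition is:

> (I) *No root of any $Q_{a,\rho}$ is a root of $\Delta$. The $M\nu$ values taken by the $\varphi_a$ at these roots, counted with multiplicity over all $a$ and $\rho$, differ from one another and from $0$ and $1$.*

Evaluating $Q_{a,1}$ at $-1/\lambda_j$ shows that (I) forces distinct $\lambda_j$ and positive $p_j$. Evaluating $Q_{a,\rho}$ at $-1/(\rho\lambda_j)$ then shows that $\Delta(\rho z)\neq0$ at its roots. Thus each root $z$ of $Q_{a,\rho}$ produces a collision at $t=1/\varphi_a(z)$. The sets $S_a$ are therefore disjoint and have exactly $\nu$ elements. Each element comes from a single $\rho$ and a single pair of zeros $z_j,z_l$.

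Condition (I) says that
$$
\zeta(\zeta-1)\prod_{a,\rho}{\rm Res}_z\big(Q_{a,\rho},\,\zeta\Delta-\Delta\varphi_a\big)
$$
has full degree in $\zeta$ and nonzero discriminant. This is the nonvanishing of a polynomial in $\Sigma$. To see that the polynomial is nonzero we give an example.

Choose the eigenbasis so that all $p_j(a)$ are positive and the partial sums $\bar p_j(a)=p_1+\dots+p_j$, for $1\le j<n$ and all $a$, are distinct. Almost every basis will do, since none of the forbidden equalities holds identically on $SO(n)$. Indeed, $\bar p_j(a)$ has mean $j/n$. For equal $j$ and $a\neq b$, the first $j$ basis vectors can span a space containing $a$ but not $b$.

Now take $\lambda_j=\epsilon^{2j}$. For $1\le j<n$, uniformly for $\omega$ in compact subsets of $\mathbb C\setminus\{0\}$,
$$
\varphi_a(\epsilon^{-2j-1}\omega)=\bar p_j+\epsilon\,(p_{j+1}\omega-p_j/\omega)+O(\epsilon^2).
$$
By Hurwitz's theorem, $Q_{a,\rho}$ has a root with $\omega$ near each of $\pm{\rm i}\sqrt{p_j/(\rho p_{j+1})}$. These account for all $2n-2$ roots, and none is real. The corresponding values of $\varphi_a$ are
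$$
\bar p_j(a)\pm{\rm i}\epsilon\sqrt{p_jp_{j+1}}\,\big(\rho^{1/2}+\rho^{-1/2}\big)+o(\epsilon).
$$
For small $\epsilon$ they are nonreal and distinct, since $\rho^{1/2}+\rho^{-1/2}$ is increasing for $\rho\ge1$. So (I) holds.

&nbsp;

(*d.*) *Every collision is visible.* Assume (I), and fix a real base point $t_0>1$ outside all the collision sets of $\Sigma$ and $\tilde\Sigma$. A *lasso* around $t_*$ is a loop that runs from $t_0$ to the vicinity of $t_*$, circles it once, and returns along the same path. A germ at $t_0$ is *ramified* at $t_*$ if some such lasso changes it. We prove:

> *Every nonzero linear combination of branches of $f_a=dF_a/dt$ is ramified at every point of $S_a$.*

Let $Y$ be the affine curve $y^2=P(z;t_0)$, and denote its branch point $z_j/w_h$ by $(j,h)$. Let $\mathcal E$ be the first complex homology of the compactified curve relative to its points at infinity. We use three standard facts [16].

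1. The group $H_1(Y;\mathbb Z)$ is free of rank $m-1$. The intersection number $\langle\cdot,\cdot\rangle$ pairs $\mathcal E$ perfectly with $H_1(Y;\mathbb C)$, and is antisymmetric on the latter.
2. An arc joining two branch points lifts to a cycle $\delta$. Modulo 2, $H_1(Y;\mathbb Z)$ is the space of even subsets of branch points, and $\delta$ is the set of its two endpoints. The intersection number modulo 2 is the parity of the number of common points.
3. A half twist along the arc acts on $H_1(Y)$ and on $\mathcal E$ by the Picard–Lefschetz formula $\gamma\mapsto\gamma+\langle\gamma,\delta\rangle\delta$.

The form $dz/(zy)$ is regular at infinity and has constant residues above $z=0$. Hence
$$
I(\gamma)=\frac d{dt}\int_\gamma\frac{dz}{zy}
$$
is a well defined linear map from $\mathcal E$ to germs at $t_0$, and it commutes with continuation along loops. By (6), $f_a$ and all its branches lie in its image.

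At a collision $z_j=\rho z_l$, the point $(j,h)$ meets $(l,h')$ whenever $w_h/w_{h'}=\rho$. These pairs of points are disjoint. For $\rho=1$, a lasso gives each pair one half twist, because the critical point of $\varphi_a$ is simple. For $\rho>1$, it gives each pair as many full twists as the order of vanishing of $z_j-\rho z_l$. In both cases it acts by
$$
T\gamma=\gamma+k\sum_\mu\langle\gamma,\delta_\mu\rangle\delta_\mu,\qquad k\in\mathbb Z\setminus\{0\}, \tag{8}
$$
with one vanishing cycle $\delta_\mu$ for each colliding pair.

Loops permute the $z_j$ transitively, since the curve $t\varphi_a(z)=1$ is irreducible. The permutation group is generated by transpositions, since $\varphi_a$ has simple critical points with distinct values. It is therefore the full symmetric group. By varying the path of the lasso, we can thus realize every $j\ne l$ for every $\rho$.

Call a vanishing cycle *extremal* if it belongs to $\rho=w_H/w_1$. In that case the sum in (8) has one term. Extremal cycles join $(j,H)$ to $(l,1)$ for all $j\ne l$, and these edges form a connected graph because $n\ge3$. By fact 2, any two extremal cycles are linked by a chain of extremal cycles with odd consecutive intersection numbers.

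The extremal cycles span $H_1(Y;\mathbb Q)$. To see this, let $W$ be the lattice of integer classes in their rational span. It is invariant under all loops. Modulo 2 it contains every even set of points with $h\in\{1,H\}$. For any other $h$, and any $j\neq l$, take a collision in which $\delta_1$ joins $(j,h)$ to $(l,1)$. Choose $\delta\in W$ congruent to $\{(l,1),(i,1)\}$, with $i\ne j,l$. Then $\langle\delta,\delta_1\rangle$ is odd and the other $\langle\delta,\delta_\mu\rangle$ are even. So $(T\delta-\delta)/k$ lies in $W$ and is congruent to $\delta_1$. Thus $W$ contains every even set modulo 2, and has rank $m-1$.

We can now apply the classical argument for Lefschetz pencils [17]. Let $\mathcal E_0$ be the image of $H_1(Y;\mathbb C)$ in $\mathcal E$, and let $U\ne0$ be a subspace of $\mathcal E$ invariant under all loops. By fact 1, some extremal cycle pairs nontrivially with an element of $U$. By (8), that cycle lies in $U$. Following the chains, so do all extremal cycles. Hence *every nonzero invariant subspace contains $\mathcal E_0$*.

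The kernel of $I$ is invariant, so $I$ is injective if it does not vanish on $\mathcal E_0$. Let $t\to+\infty$. Then $t^{-H}P$ tends to $\pm\prod_h(\Delta\varphi_a)(w_hz)$. This polynomial has $(n-1)H\geq2$ negative zeros, and they are simple because (I) excludes the value $0$. Consider the cycle above the segment between two consecutive negative zeros. The polynomial $P$ has constant sign on that segment, so the period equals $t^{-H/2}(c+o(1))$ with $c\ne0$. It is not constant, and $I$ is injective.

Finally, each $T$ in (8) acts nontrivially on $\mathcal E_0$. Take an arc joining an endpoint of $\delta_1$ to a point $(i,1)$ with $i\ne j,l$. Its cycle $\delta$ satisfies
$$
\langle T\delta-\delta,\delta\rangle=-k\sum_\mu\langle\delta,\delta_\mu\rangle^2\ne0.
$$
For $\gamma\neq0$, the branches of $I(\gamma)$ span a space containing $I(\mathcal E_0)$. One of them is therefore changed by $T$, which proves the statement.

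&nbsp;

(*e.*) *Separating the pairs.* Let $t_*\in S_a$, and choose a lasso around it that changes $f_a$. We may take it to avoid all the collision sets. It leaves the other $f_{a'}$ unchanged, because the sets $S_{a'}$ do not contain $t_*$. It therefore changes the derivative of the left side of (5), and $t_*$ must belong to some $\tilde S_b$.

So the $M$ sets $\tilde S_b$ cover the $M\nu$ points of $S=\bigcup_aS_a$. By (7), they partition $S$ into sets of exactly $\nu$ points.

Now let $t_*\in S_a\cap\tilde S_b$. By (5), the change of $f_a$ along the lasso equals the change of $\tilde f_b$. As a nonzero combination of branches of $f_a$, this change is ramified at every point of $S_a$. As a combination of branches of $\tilde f_b$, it is unramified outside $\tilde S_b\cup\{1\}$. Hence $S_a\subset\tilde S_b$, and the two sets are equal. This defines a permutation $b=\pi(a)$ of the pairs.

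The difference $\Psi=F_a-\tilde F_{\pi(a)}$ continues along all paths that avoid $S_a\cup\{1\}$. By (5), it is also a signed sum of the other terms, so it continues along all paths that avoid $(S\setminus S_a)\cup\{1\}$. Every branch of $\Psi$ therefore extends across every point of $S$, and $t=1$ is its only possible finite singularity.

By the first half of (3), a loop around $1$ multiplies $\Psi$ by $(-1)^D$, and $\Psi^2$ is entire. By the second half, $\Psi^2$ agrees for large real $t$ with a function that is holomorphic and zero at infinity. Liouville's theorem gives $\Psi=0$, that is,
$$
F_a=\tilde F_{\pi(a)}\qquad\text{for every pair } a. \tag{9}
$$

&nbsp;

(*f.*) *Reassembling the matrix.* Rescale so that $\det K=\det\tilde K=1$. The leading term of (4), together with (9), gives $b_1(a)=\tilde b_1(\pi(a))$. Since $\sum_aaa^{\rm t}$ is $N/2$ times the identity of $V$, summing over $a$ gives ${\rm tr}K={\rm tr}\tilde K$. The next term of (4) then gives $b_2(a)=\tilde b_2(\pi(a))$. Summing again, ${\rm tr}K^2={\rm tr}\tilde K^2$.

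The $M$ matrices $aa^{\rm t}$ form a basis of the symmetric operators on $V$. So each permutation $\pi$ of the pairs defines a linear map $\Lambda_\pi$ through
$$
\pi(a)^{\rm t}(\Lambda_\pi K)\,\pi(a)=a^{\rm t}Ka .
$$
We have shown that $\tilde K=\Lambda_\pi K$ and ${\rm tr}(\Lambda_\pi K)^2={\rm tr}K^2$. As in [9], the finitely many spurious permutations can be excluded by a polynomial condition:

> (II) *${\rm tr}(\Lambda_\pi K)^2\ne{\rm tr}K^2$ for every $\pi$ that is not induced by a permutation of the assets.*

None of these inequalities fails identically. If one did, $\Lambda_\pi$ would be orthogonal for the trace inner product. Its adjoint sends $\pi(a)\pi(a)^{\rm t}$ to $aa^{\rm t}$, so $\pi$ would preserve $(a\cdot b)^2$. For distinct pairs this number is $1/4$ if they share an asset and $0$ otherwise. By Whitney's theorem [18], for $N\ge5$ a permutation of pairs that preserves this relation is induced by a permutation of the assets.

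Under (I) and (II) we conclude that $\tilde K=\Pi K\Pi^{\rm t}$. After multiplication by $(\det\Sigma)^2$, the inequalities in (II) are polynomial in $\Sigma$. The theorem is proved. ∎

&nbsp;

The division by $\sigma$ is essential. Take $v=1$. The law of $\|\mathbf x_i-\mathbf x_j\|$ then depends only on $a^{\rm t}\Sigma a$, so all the matrices $\Lambda_\pi\Sigma$ give the same unscaled potential. For $\Sigma$ near the identity of $V$ they are all positive definite, and they have equal traces. If the numbers $a^{\rm t}\Sigma a$ are distinct, they represent $M!/N!$ inequivalent markets. For 23 assets this number is $253!/23!$. The fluctuations of $\sigma$ tie each pair to the rest of the market, and this is what distinguishes these matrices.

Some genericity is also necessary. Let $\mathcal A$ be the adjacency matrix of a strongly regular graph, and take $\Sigma=1+\epsilon\mathcal A$ on $V$ with $\epsilon>0$ small. The spectrum and the numbers $a^{\rm t}\mathcal A^ka$ depend only on the parameters of the graph and on whether $a$ is an edge. By (6), the same is true of $F_a$. The Shrikhande graph and the $4\times4$ rook's graph have the same parameters and are not isomorphic [19]. They give two inequivalent markets of 16 assets with the same $u$.

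Away from exceptional matrices the inversion is stable. Normalize $\det\Sigma=1$, let $G_\Sigma(r)=\int_0^rg$, and fix an interval $\mathcal I$ of distances. For almost every $\Sigma$ and every compact set $\mathcal K$ of normalized matrices, there is a finite $c_\Sigma$, depending also on $\mathcal K$ and $\mathcal I$, such that
$$
\min_\Pi\|\tilde\Sigma-\Pi\Sigma\Pi^{\rm t}\|\le c_\Sigma\,\sup_{r\in\mathcal I}|G_{\tilde\Sigma}(r)-G_\Sigma(r)|\qquad(\tilde\Sigma\in\mathcal K). \tag{10}
$$
Indeed, by (2) each $G_\Sigma(r)$ is analytic in $\Sigma$. The rank of the family of differentials $\{dG_\Sigma(r)\}_{r\in\mathcal I}$ is therefore maximal almost everywhere. If this rank were below $M-1$, the constant rank theorem would give a curve through a generic $\Sigma$ along which all these functions are constant. That contradicts the theorem. The inverse function theorem now gives (10) near each $\Pi\Sigma\Pi^{\rm t}$, and uniqueness and compactness give it on the rest of $\mathcal K$.

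In the model (1), positions at least $\tau_H$ days apart are independent. Apply the Dvoretzky–Kiefer–Wolfowitz inequality [20] to each pair and each class of days modulo $\tau_H$. The empirical distribution from $L$ days then has expected uniform error $O(\sqrt{\tau_H/L})$. By (10), a best uniform fit over $\mathcal K\ni\Sigma$ recovers $\Sigma$, up to renaming, with expected error $O(L^{-1/2})$.

We can also say what the linear tail of [6] means within this model. By (4), as $r\to\sqrt{2N}$,
$$
u(r)=-\Big[\frac{(N-2)H}2-1\Big]\log(2N-r^2)+O(1).
$$
Since $u$ is analytic, it cannot be exactly linear on any interval. An approximately linear tail, however, is compatible with harmonic couplings, and even with independent assets.

To see this, take $H=1$ and independent Gaussian returns whose variances are drawn from the unit exponential law. As $N\to\infty$, the law of large numbers gives $\sigma\to1$, and the pooled law of the distances tends to that of the distance between two independent Laplace variables of unit variance. This limit has
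$$
g(r)=2^{-1/2}(1+\sqrt2\,r)\,e^{-\sqrt2\,r},\qquad u(r)=\sqrt2\,r-\log(1+\sqrt2\,r)+{\rm const}.
$$
Equal variances give instead $u=r^2/4+{\rm const}$. Linearity of the tail therefore neither implies a constant force between assets nor holds in every large market.

&nbsp;

In summary, the potential that was read qualitatively in [6] is a complete invariant of generic Gaussian and elliptical markets of the form considered here, up to scale and renaming. Unlike Henderson's theorem, the result needs no information on which pair produced which distance. Unlike the theorems on unlabelled distances, it reaches unrestricted matrices of full rank. It applies equally to any harmonic network whose positions have the covariance (1), when distances are measured in units of the instantaneous radius of gyration.

The result has limits. It concerns the information contained in $u$, and we give no efficient inversion algorithm. We have not estimated the constant in (10), which may be very large. When labelled returns are available, estimating $\Sigma$ from them remains the practical method. The model allows only one random scale, shared by all assets and horizons, and we have not tested it on data. Whether uniqueness survives with volatilities that fluctuate separately for each asset, or with anharmonic couplings, remains open.
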